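\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage[leqno]{mathtools}
\usepackage{amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand\bR{{\mathbb R}}
\newcommand\cO{{\mathcal O}}
\newcommand\cA{{\mathcal A}}
\newcommand\IW{I^{\rm W}}
\newcommand\one{{\mathbf 1}}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Spectral Asymptotics for Dirac Energy:\\ a Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the semiclassical asymptotics of
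$\iint|e(x,y)|^2\omega(x,y)\,dx\,dy$, where $e$ is the kernel of the spectral
projector of a scalar operator with principal symbol $a$, and $\omega$ has a
singularity of degree $-\kappa$ on the diagonal. Ivrii's theorem asserts the
remainder $O(h^{1-d-\kappa})$ under a finite type condition alone. An explicit
example shows that in this generality it is false. Under the same hypotheses we
bound the remainder by the volume of thin energy shells, and obtain
$O(h^{1-d-\kappa})$ whenever $\mes\{|a|\le t\}=O(t)$.
\end{abstract}

\section{Introduction}

The Dirac, or exchange, term in the ground state energy of a heavy molecule
\cite{IS} is the integral of $|e(x,y)|^2|x-y|^{-1}$, where $e$ is the kernel of a
spectral projector of a Schr\"odinger operator. Ivrii \cite{Ivr2} studied the more
general expression
\begin{equation}\label{I}
I=\iint\Omega(x,y;x-y)\,|e(x,y)|^2\,\psi_2(x)\psi_1(y)\,dx\,dy .
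\end{equation}
Here $\psi_1,\psi_2\in C_0^\infty(U)$ with $U\subset\bR^d$ open and bounded, and
$\Omega(x,y;z)$ is smooth for $z\ne0$ and positively homogeneous in $z$ of degree
$-\kappa$, $0<\kappa<d$. Further, $e$ is the Schwartz kernel of
$E=\one_{(-\infty,0)}(A)$, where $A=a^{\rm w}(x,hD)+ha_1^{\rm w}(x,hD;h)$ is a
scalar operator with real symbols. It is elliptic and semibounded: for some $m>0$
and all $j$,
\begin{equation}\label{ell}
|\nabla^ja|+|\nabla^ja_1|\le C_j\langle\xi\rangle^m,\qquad
a(x,\xi)\ge c|\xi|^m\quad\text{for }|\xi|\ge C .
\end{equation}
Freezing the coefficients leads to the \emph{Weyl expression}\footnote{The
corresponding formulae in \cite{Ivr2} carry an extra factor $2$, which the constant
coefficient case shows to be a misprint. In references to that paper we count its
Introduction as Section 0.}
\begin{equation}\label{IW}
\begin{gathered}
\IW=h^{-d-\kappa}\iint\Omega(x,x;z)\,|e^0(x,z)|^2\,\psi_1(x)\psi_2(x)\,dx\,dz,\\
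e^0(x,z)=(2\pi)^{-d}\int_{\{a(x,\xi)<0\}}e^{i\langle z,\xi\rangle}\,d\xi .
\end{gathered}
\end{equation}
The main theorem of \cite{Ivr2} (Theorem 2.19) states that
\begin{equation}\label{sharp}
I=\IW+O(h^{1-d-\kappa})
\end{equation}
provided that, for some $n\ge1$ and $\epsilon_0>0$,
\begin{equation}\label{type}
\sum_{0\le j\le n}|\nabla_\xi^ja|\ge\epsilon_0\qquad\text{on }U\times\bR^d .
\end{equation}

\emph{This statement cannot be proved as it stands, because it is false.} For all
$d$ and $\kappa$ we exhibit a differential operator which satisfies \eqref{ell}
and \eqref{type}, whose complete Weyl symbol over $U$ does not depend on $h$, and
for which $I-\IW\ge ch^{2/3-d-\kappa}$ (Theorem \ref{thm-counter}). What we prove,
assuming only \eqref{ell} and \eqref{type}, is
\begin{equation}\label{main}
I=\IW+O(h^{-d-\kappa}M),\qquad
M=h+\sup_{h\le t\le1}\frac ht\mes\{(x,\xi)\in U\times\bR^d:|a|\le t\}
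\end{equation}
(Theorem \ref{thm-main}). In particular \eqref{sharp} holds whenever
\begin{equation}\label{vol}
\mes\{(x,\xi)\in U\times\bR^d:|a|\le t\}=O(t)\qquad\text{as }t\to+0 .
\end{equation}
This covers all microhyperbolic scalar operators satisfying \eqref{type}, and
Schr\"odinger operators in dimension $d\ge2$ with no non-degeneracy condition on
the potential. For symbols $a(\xi)$ that change sign, \eqref{vol} is also
necessary if \eqref{sharp} is to hold for every $a_1$ (Proposition
\ref{prop-const}).

The argument of \cite{Ivr2} first treats the microhyperbolic case by successive
approximations. It then removes microhyperbolicity by a sequence of rescalings,
organized in two nested inductions. We know of no other treatment of general
scalar operators; \cite{Ivr3} builds on \cite{Ivr2} to deal with strong magnetic
fields, and \cite{CF} finds the second term for the free electron gas. Our proof
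has one rescaling and no induction. After a Fourier transform in one position
variable, the symbol of the smoothed projector and its classical counterpart
differ essentially only in their phases, and the quantum phase is an average of
the classical one over nearby momenta. Off a small set, the difference is therefore
removed by a small displacement of the momentum, and such a displacement hardly
changes the Dirac energy.

Several tools are borrowed. The Tauberian approximation goes back to H\"ormander
\cite{Hor1}. Its use for \eqref{I} through trace norms, and the scaling function
\eqref{gamma}, are Ivrii's \cite{Ivr1,Ivr2,Ivr3}. Remainders of the type $M$ were
obtained for the eigenvalue counting function by Zielinski \cite{Zie}. Lemma
\ref{lem-log} is a weak form of a lemma of Colombini, Jannelli and Spagnolo
\cite{CJS}, proved by polynomial approximation in the manner of Yomdin \cite{Yom}.
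Proposition \ref{prop-phase} combines Moser's homotopy method \cite{Mos} with the
idea of the DiPerna--Lions commutator estimate \cite{DL}.

\begin{remark}
We do not consider matrix operators (Theorem 2.20 of \cite{Ivr2}). Also,
\eqref{sharp} may hold for particular operators that violate \eqref{vol};
Proposition 2.13 of \cite{Ivr2} asserts this for one-dimensional Schr\"odinger
operators. For such operators we prove only \eqref{main}.
\end{remark}

In Section \ref{sect-est} we replace $E$ by its Tauberian approximation and
describe the symbol of the latter. In Section \ref{sect-calc} we pass to the Weyl
expression and give the counterexample. Conditions \eqref{ell} and \eqref{type}
are assumed throughout, and $h$ is small.

\section{Estimates}\label{sect-est}

\subsection{Preliminaries}

Let $F$ be real and smooth, with $|F^{(j)}|\ge\Lambda>0$ on an interval. The
sublevel estimate ($j\ge1$) and van der Corput's lemma ($j\ge2$) state that on
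this interval
\begin{equation}\label{vdc}
\mes\{|F|\le t\}\le C_j\Bigl(\frac t\Lambda\Bigr)^{1/j},\qquad
\Bigl|\int e^{i\nu F}\varphi\Bigr|\le
C_j\frac{\|\varphi\|_{L^\infty}+\|\varphi'\|_{L^1}}{(\Lambda|\nu|)^{1/j}};
\end{equation}
see \cite{CCW} and \cite[Ch.~VIII]{St}. By \eqref{type}, near each point some
directional $\xi$-derivative of $a$ of order at most $n$ is bounded away from
zero. Hence
\begin{equation}\label{sub}
\mes\{\xi:|a(x,\xi)|\le t\}\le Ct^{1/n}\qquad(x\in U,\ t\le1),
\end{equation}
and so $M\le Ch^{1/n}$. A dyadic decomposition in $|a|+h$ gives, for $\delta>0$,
\begin{equation}\label{dyad}
\iint_{x\in U,\,|\xi|\le C}
\Bigl(\frac{h^2}{(|a|+h)^2}+\frac h{(|a|+h)^{1-\delta}}\Bigr)dx\,d\xi\le C_\delta M .
\end{equation}

Fix a real $\psi\in C_0^\infty(U)$ equal to $1$ on $\supp\psi_1\cup\supp\psi_2$,
and $\beta\in C_0^\infty(\bR^d)$ equal to $1$ on a sufficiently large ball. An
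operator is \emph{negligible} if its norm from $H^{-N}$ to $H^N$ is $O(h^N)$ for
all $N$. It has \emph{left symbol} $w$ if its kernel is
$(2\pi h)^{-d}\int e^{i\langle x-y,\xi\rangle/h}w(x,\xi)\,d\xi$. We use two
standard facts about $A$, which follow from the functional calculus and from the
WKB construction; see \cite[Ch.~8, 10]{DS} or \cite[Ch.~III, IV]{Rob}. Neither
involves any non-degeneracy of $a$.

\begin{itemize}
\item[(A)] Let $F=f(A/h)$, where $f$ is bounded and decreases rapidly at
$+\infty$; for instance $F=E$. Then the kernel of $F$ is $O(h^{-C})$, and
$F(1-\beta(hD))$ and $F\psi(1-\beta(hD))$ are negligible.
\item[(B)] For $|t|\le T_0$ the operator $\psi e^{-itA/h}\beta(hD)$ has left symbol
$\psi\beta be^{-i\Phi/h}$, up to an operator which is negligible with all its
$t$-derivatives. Here $b(t,x,\xi;h)$ is bounded in $C^\infty$ and, with
$P=-\nabla_x\Phi$,
\begin{equation}\label{eik}
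\partial_t\Phi=a(x,\xi+P),\qquad \Phi=0,\ P=0,\ b=1\quad\text{at }t=0 .
\end{equation}
\end{itemize}

For $\chi\in C_0^\infty((-T,T))$ with $\chi(0)=1$, where $T\le T_0$ is a small
constant, put
\begin{equation}\label{f}
f(\lambda)=\frac1{2\pi}\int_{-\infty}^0\int\chi(t)e^{it(\tau-\lambda)}\,dt\,d\tau .
\end{equation}
Then $f-\one_{(-\infty,0)}$ decreases rapidly. By (A) and (B), up to a negligible
operator $\psi f(A/h)$ has left symbol $\psi\beta W$, where
\begin{equation}\label{W}
W(x,\xi)=\frac1{2\pi h}\int_{-\infty}^0\int\chi(t)\,b\,e^{i(t\tau-\Phi)/h}\,dt\,d\tau .
\end{equation}
We shall compare $W$ with $W^0=f(a/h)$. Note that $W^0$ is also given by \eqref{W}
and \eqref{eik}, with $\Phi=ta$, $P=0$, $b=1$.

Let $I(F_1,F_2)$ denote \eqref{I} with $|e|^2$ replaced by
$F_1(x,y)\overline{F_2(x,y)}$. If $F_1,F_2$ have compactly supported left symbols
$w_1,w_2$, then the substitution $y=x-hz$ gives
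$I(F_1,F_2)=h^{-d-\kappa}Q(w_1,w_2)$, where
\begin{align}
Q(w_1,w_2)&=\iiint K(x,\xi-\eta)\,w_1(x,\xi)\overline{w_2(x,\eta)}\,dx\,d\xi\,d\eta,
\label{Q}\\
K(x,\zeta)&=(2\pi)^{-2d}\int\Omega(x,x-hz;z)\,\psi_2(x)\psi_1(x-hz)\,
e^{i\langle z,\zeta\rangle}\,dz .\notag
\end{align}
The $j$-th $z$-derivatives of the last amplitude are $O(|z|^{-\kappa-j})$ uniformly
in $h$. So a dyadic decomposition in $z$ yields
\begin{equation}\label{K}
|\nabla_x^i\nabla_\zeta^jK|\le C_{ij}|\zeta|^{\kappa-d-j}.
\end{equation}

\subsection{Rescaling}

Write $X=(x,\xi)$, $\nabla=\nabla_X$, and
\begin{equation}\label{gamma}
\gamma(X)=\bigl(|a|+|\nabla a|^2+h\bigr)^{1/2}.
\end{equation}
By Taylor's formula there is $\bar c>0$ such that, for
$X\in\supp\psi\times\supp\beta$, the ball $B(X,\bar c\gamma(X))$ lies over $U$ and
$\gamma\asymp\gamma(X)$ in it. We shall choose further small constants in the order
$\bar c\gg k_0\gg c_1\gg c_2,T$. Cover $\supp\psi\times\supp\beta$ by balls
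$B=B(X_B,c_2\gamma_B)$, $\gamma_B=\gamma(X_B)$, so that the larger balls
$B^*=B(X_B,\bar c\gamma_B)$ have bounded overlap, and take a subordinate partition
of unity with $j$-th derivatives $O(\gamma_B^{-j})$; see \cite[\S1.4]{Hor2}. All
constants below are independent of $B$.

To \emph{rescale at $B$} means to substitute $X_B+\gamma_BX$ for $X$, and to divide
$a,\Phi,\tau$ by $\gamma_B^2$ and $P$ by $\gamma_B$. This preserves \eqref{eik} and
\eqref{W}, with $h$ replaced by $\hbar=h\gamma_B^{-2}$, and gives
\[
|a(0)|+|\nabla a(0)|^2+\hbar=1 .
\]
The rescaled $a$ is bounded in $C^\infty(B(0,2))$. The rescaled $\Phi$ solves the
same Cauchy problem with this $a$, so it is bounded in $C^\infty$ for $|X|\le1$,
$|t|\le T_0$, once $T_0$ is decreased. Call $B$ \emph{regular} if $|a(0)|\le c_1$
and $\hbar\le\frac12$; in this case $|\nabla a(0)|\ge\frac12$. Put
\[
\mu_B=\hbar\ \text{ if $B$ is regular},\qquad \mu_B=\hbar^2\ \text{ otherwise}.
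\]
For a regular ball the smooth hypersurface $\{a=0\}$ passes within
$Cc_1\gamma_B$ of $X_B$, so $\gamma_B^{2d}\hbar\le C\mes(B^*\cap\{|a|\le h\})$ in
the original variables. Together with \eqref{dyad} and $\gamma^2\ge|a|+h$ this
gives
\begin{equation}\label{count}
\sum_B\bigl(\gamma_B^{2d}\mu_B+h\gamma_B^{2d-2+\delta}\bigr)\le C_\delta M
\qquad(0<\delta<1).
\end{equation}

A \emph{frame} is a system of coordinates obtained by an orthogonal change of $x$
alone, followed by a shear $\xi\mapsto\xi-x_1\bar\xi$ with $|\bar\xi|\le1$. Passing
to a frame preserves the Lebesgue measure, \eqref{type}, \eqref{eik}, and the
difference $\xi-\eta$ of two momenta over the same $x$. The new $\partial_{x_1}$
can be any vector $(\bar x,\bar\xi)$ with $|\bar x|=1$, $|\bar\xi|\le1$, and two
hyperplanes through the origin cannot contain all such vectors. By compactness
there is $c_0=c_0(d)>0$ with the following property: any two balls have a common
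frame in which each of them, if regular, satisfies after rescaling
\begin{equation}\label{trans}
|\partial_{x_1}a(0)|\ge c_0 .
\end{equation}

\subsection{Stationary Phase}

Rescale at $B$, in a frame with \eqref{trans} if $B$ is regular. Call $q$
\emph{admissible} if it is supported in the concentric ball $20B$ and is bounded in
$C^\infty$ after rescaling. For such $q$ put, with $x=(x_1,x')$,
\[
u(\nu,x',\xi)=\int e^{-i\nu x_1}qW\,dx_1,\qquad
u^0(\nu,x',\xi)=\int e^{-i\nu x_1}qW^0\,dx_1,\qquad k=\hbar\nu .
\]
We say that $\nu$ is in the \emph{main range} if $B$ is regular and
$1\le|\nu|\le k_0/\hbar$.

\begin{proposition}\label{prop-stat}
{\rm (i)} In the main range
\begin{equation}\label{u}
u=\alpha e^{-i\nu g_k}+O(\hbar),\qquad u^0=\alpha e^{-i\nu g}+O(\hbar),\qquad
|\alpha|+|\nabla_\xi\alpha|\le C|\nu|^{-1},
\end{equation}
with $\alpha$ supported in $|x'|,|\xi|\le k_0/2$. Here $x_1=g(x',\xi)$ is the
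equation of $\{a=0\}$ near the origin, and
\begin{equation}\label{gk}
g_k(x',\xi)=\int_0^1g\bigl(x',\xi+p(\theta k,x',\xi)\bigr)\,d\theta,
\qquad p(0,x',\xi)=0,
\end{equation}
where $g$ and $p$ are bounded in $C^\infty$ and do not depend on $q$.

{\rm (ii)} Outside the main range $|u|+|u^0|\le C\langle\nu\rangle^{-2}$ and
$|u-u^0|\le C\mu_B$.
\end{proposition}

\begin{proof}
Suppose that $B$ is not regular. If $\hbar>\frac12$, integration by parts in $t$
shows that $W$ and $W^0$ are bounded in $C^\infty$. If $a(0)>c_1$, then
$\partial_t\Phi\ge c_1/2$ on $\supp\chi q$, so $W$ and $W^0$ are $O(\hbar^\infty)$
in $C^\infty$. If $a(0)<-c_1$, the same holds for $1-W$ and $1-W^0$, which are given
by \eqref{W} with integration over $\tau>0$. In each case (ii) follows.

Let $B$ be regular. Then $u=\int_{-\infty}^0J(\tau,k)\,d\tau$, where
\[
J(\tau,k)=\frac1{2\pi\hbar}\iint\chi\,q\,b\,e^{i(t\tau-\Phi-kx_1)/\hbar}\,dt\,dx_1 .
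\]
The stationary points solve $\Theta(t,x_1)=(\tau,k)$, where
$\Theta=(\partial_t\Phi,-\partial_{x_1}\Phi)$. At $t=0$ we have $\Theta=(a,0)$, and
the Jacobian of $\Theta$ is $(\partial_{x_1}a)^2$. By \eqref{trans} and the inverse
function theorem, for $|\tau|,|k|,|x'|,|\xi|\le k_0$ there is exactly one
stationary point $(t^*,x_1^*)$ in a fixed neighbourhood of the origin. It is
non-degenerate, has signature $0$, and is bounded in $C^\infty$ as a function of
the parameters. Moreover $\partial_\tau x_1^*$ is close to $1/\partial_{x_1}a(0)$,
and for $k=0$ we have $t^*=0$ and $a(x_1^*,x',\xi)=\tau$.

Since $c_1,c_2,T\ll k_0$, the map $\Theta$ sends $\supp\chi q$ into
$\{|\tau|,|k|\le k_0/2\}$. Outside the square $|\tau|,|k|\le k_0$, three
integrations by parts therefore give $|J|\le C\hbar^2(|\tau|+|k|)^{-3}$. This
proves (ii) for $|k|>k_0$. Inside the square, the stationary phase formula
\cite[Theorem~7.7.5]{Hor2} gives
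\[
J=\cA(\tau,k)e^{-i\nu Y(\tau,k)}+O(\hbar),\qquad
Y(\tau,k)=\int_0^1x_1^*(\tau,\theta k)\,d\theta,
\]
because the critical value of the phase vanishes at $k=0$ and has $k$-derivative
$-x_1^*$. The amplitude $\cA$ is bounded in $C^\infty$ and supported in
$|\tau|\le k_0/2$, and $\cA(\tau,0)=q(x_1^*,x',\xi)|\partial_\tau x_1^*|$.

By \eqref{eik}, at $\tau=0$ the equation $\partial_t\Phi=\tau$ reads
$x_1^*=g(x',\xi+p)$, where $p(k,x',\xi)$ is the value of $P$ at the stationary
point. Thus $Y(0,k)=g_k$. Taking $y=Y(\tau,k)-g_k$ as the variable of integration,
we get
\[
u=e^{-i\nu g_k}\int_{\bR_\pm}e^{-i\nu y}\tilde\cA(y,k)\,dy+O(\hbar),\qquad
\tilde\cA(y,0)=q(g+y,x',\xi).
\]
Here $\tilde\cA$ is bounded in $C_0^\infty$, and the half-line is determined by the
sign of $\partial_{x_1}a(0)$. One integration by parts shows that replacing
$\tilde\cA(y,k)$ by $\tilde\cA(y,0)$ costs $O(|k|/|\nu|)=O(\hbar)$, and that
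$\alpha=\int_{\bR_\pm}e^{-i\nu y}q(g+y,x',\xi)\,dy$ is $O(\langle\nu\rangle^{-1})$
in $C^1$. The same calculation applies to $W^0$, with $p=0$. This proves (i). Since
$g_k-g=O(k)$, it also proves (ii) for $|\nu|<1$, $|k|\le k_0$.
\end{proof}

\subsection{Tauberian Estimate}

\begin{proposition}\label{prop-taub}
$I=h^{-d-\kappa}\bigl(Q(\beta W,\beta W)+O(M)\bigr)$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop-stat}(ii) with $\nu=0$ and sum over the balls by
\eqref{count}. For every $f$ of the form \eqref{f} we obtain
\begin{equation}\label{weyl}
\Tr\psi f(A/h)\psi=(2\pi h)^{-d}\Bigl(\iint\psi^2\beta f(a/h)\,dx\,d\xi+O(M)\Bigr).
\end{equation}
There is a Schwartz function $f_+\ge|f-\one_{(-\infty,0)}|$ with Fourier transform
supported in $(-T,T)$. Indeed, convolve
$\sup_{|\lambda'-\lambda|\le1}|f-\one_{(-\infty,0)}|(\lambda')$ with a large
multiple of a Schwartz function which is non-negative, positive at $0$, and has
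Fourier transform supported in $(-T,T)$. Both $f$ and $f+f_+$ are of the form
\eqref{f}. So \eqref{weyl} and \eqref{dyad} bound the trace norm: for $F=f(A/h)$,
\begin{equation}\label{trace}
\|\psi(E-F)\psi\|_1\le\Tr\psi f_+(A/h)\psi\le Ch^{-d}M .
\end{equation}
If $F_1,F_2$ have left symbols $w_1,w_2$ supported in
$\supp\psi\times\supp\beta$, then
\[
Q(w_1,w_2)=(2\pi h)^d\int_{|\zeta|\le C}\Tr\bigl(K(x,\zeta)\,
e^{-i\langle x,\zeta\rangle/h}F_1e^{i\langle x,\zeta\rangle/h}F_2^*\bigr)\,d\zeta .
\]
Hence $|I(F_1,F_2)|\le Ch^{-\kappa}\|F_1\|_1\|F_2\|$ by \eqref{K}, and likewise with
the two norms exchanged. By (A), replacing $E$ and $F$ by $\psi E\psi\beta(hD)$ and
$\psi F\psi\beta(hD)$ changes $I(E,E)$ and $I(F,F)$ by $O(h^\infty)$. Thus
\eqref{trace} gives $I(E,E)-I(F,F)=O(h^{-d-\kappa}M)$. Finally,
$I(F,F)=h^{-d-\kappa}Q(\beta W,\beta W)+O(h^\infty)$.
\end{proof}

\section{Calculations}\label{sect-calc}

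\subsection{Change of the Phase}

\begin{lemma}\label{lem-log}
Let $F$ be real and bounded in $C^{N+1}$ on an interval of length at most $1$. Then
$\int|F'|(|F|+\rho)^{-1}\le C\rho^{-2/N}$ for $0<\rho\le1$.
\end{lemma}

\begin{proof}
Cut the interval into $O(\rho^{-1/N})$ pieces of length at most $\rho^{1/N}$. On
each piece a Taylor polynomial $F_N$ of degree $N$ satisfies
$|F-F_N|+|F'-F_N'|\le C\rho$, so the integrand is at most
$C+C|F_N'|(|F_N|+\rho)^{-1}$. Since $F_N$ has at most $N$ intervals of
monotonicity, the piece contributes $O(\log(2/\rho))$.
\end{proof}

Let $\nu$ be in the main range. Fix $x'$ with $|x'|\le k_0$, regard $g$ and $g_k$
as functions of $\xi\in\cO=\{|\xi|<k_0\}$, and put
\begin{equation}\label{s}
\gamma=\gamma_B,\qquad\sigma=|k|+|\nu|^{-1},\qquad s=\min(1,\gamma\sigma).
\end{equation}
Thus $s\le2\gamma$ and $s\le C\sigma$. After rescaling, the left side of
\eqref{type} is at least $c\gamma^n$. Since $a$ is the product of $x_1-g$ and a
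function bounded in $C^\infty$, evaluation at $x_1=g$ gives
\begin{equation}\label{typeg}
\sum_{1\le j\le n}|\nabla^jg|\ge c\gamma^n\qquad\text{on }\cO .
\end{equation}
Fix a smooth $\bar\chi$ on $[0,\infty)$, equal to $1$ on $[0,\frac12]$ and
supported in $[0,1)$.

\begin{proposition}\label{prop-phase}
Let $\varepsilon>0$, let $\varphi_1,\varphi_2$ be bounded in $C_0^1(\cO)$, and let
$H\in C^1(\bR^d\setminus0)$ satisfy $\int(|H|+|\zeta||\nabla H|)\,d\zeta\le1$. Then
each of the integrals
\[
\int\varphi_1e^{-i\nu g}\,d\xi,\qquad
\iint H(\xi-\eta)\varphi_1(\xi)\varphi_2(\eta)e^{-i\nu(g(\xi)-g(\eta))}\,d\xi\,d\eta
\]
changes by at most $C_\varepsilon|k|s^{-\varepsilon}$ when $g$ is replaced by $g_k$.
\end{proposition}

\begin{proof}
\emph{Step 1: a weight.} Take an integer $N\ge\max(n,4n/\varepsilon)$ and
$\rho=c_3s^{2n}$, with $c_3$ small. Put
\[
G_j=(|\nabla^jg|^2+\rho^2)^{1/2},\qquad
L=\rho^{-1/N}+\sum_{j=1}^N\frac{G_{j+1}}{G_j},\qquad
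L_1=L+\frac{G_{N+2}}{G_{N+1}} .
\]
Since $|\nabla G_j|\le G_{j+1}$, we have $|\nabla L|\le CLL_1$. Lemma
\ref{lem-log}, applied to the partial derivatives of $g$ along coordinate lines,
gives
\begin{equation}\label{L}
\int_\cO L_1\,d\xi\le Cs^{-\varepsilon}.
\end{equation}
By construction $G_{j+1}\le L^jG_1$ for $j\le N$, and $1\le L^NG_1$. So by Taylor's
formula
\begin{equation}\label{taylor}
|\nabla g(\eta)|\le CG_1(\xi),\quad|\nabla^2g(\eta)|\le CL(\xi)G_1(\xi)
\qquad\text{if }|\eta-\xi|\le C/L(\xi).
\end{equation}

\emph{Step 2: the good set.} Let $Z=\{\xi\in\cO:\sigma L\le c_4\}$, with $c_4$
small. On $Z$ we have $L\le C/s$, so \eqref{typeg} gives
$cs^n\le nL^{n-1}G_1\le Cs^{1-n}G_1$. For small $c_3$ it follows that
$G_1\ge2\rho$, and hence $G_1\asymp|\nabla g|$ on $Z$. The shift $p$ in \eqref{gk}
is $O(k)$ with its $\xi$-derivatives, and $|k|L\le c_4$ on $Z$. By \eqref{taylor},
the difference $\Delta=g_k-g$ therefore satisfies on $Z$
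\[
|\Delta|\le C|k|G_1,\qquad|\nabla\Delta|\le C|k|LG_1,\qquad|\nabla^2\Delta|\le CLG_1 .
\]
Put $g^\theta=g+\theta\Delta$, $0\le\theta\le1$. For small $c_4$ we get
$|\nabla g^\theta|\asymp G_1$ and $|\nabla^2g^\theta|\le CLG_1$ on $Z$.

\emph{Step 3: the complement.} Let $\chi_j=\bar\chi(j\sigma L/c_4)$, $j=1,2$. These
functions are supported in $Z$ and satisfy $|\nabla\chi_j|\le CL_1$, and
$\chi_1=1$ on $\supp\chi_2$. By \eqref{L},
$\mes\{\chi_2\ne1\}\le C\sigma s^{-\varepsilon}$. Everywhere in $\cO$,
\[
|e^{-i\nu g_k}-e^{-i\nu g}|\le C\min(1,|\nu k|)\le C|k|/\sigma .
\]
So replacing $\varphi_j$ by $\tilde\varphi_j=\chi_2\varphi_j$ alters the two
differences under consideration by $O(|k|s^{-\varepsilon})$.

\emph{Step 4: transport.} The vector field
$v=\chi_1\Delta\,|\nabla g^\theta|^{-2}\nabla g^\theta$ satisfies
\[
|v|\le C|k|,\qquad|\nabla v|\le C|k|L_1,\qquad
\partial_\theta e^{-i\nu g^\theta}=v\cdot\nabla e^{-i\nu g^\theta}
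\quad\text{on }\supp\chi_2 .
\]
Form the two integrals with $\tilde\varphi_j$ and $g^\theta$, differentiate in
$\theta$, and integrate by parts. The first derivative is bounded by
$\|\dv(\tilde\varphi_1v)\|_{L^1}$, and the second by a constant times
\[
\sum_{j=1,2}\|\dv(\tilde\varphi_jv)\|_{L^1}
+\iint_{\cO\times\cO}|\nabla H(\xi-\eta)|\,|v(\xi)-v(\eta)|\,d\xi\,d\eta .
\]
(To justify the latter, cut $H$ off near $0$ and pass to the limit.) Since $\cO$ is
convex, the integral of $|v(\eta+\zeta)-v(\eta)|$ over
$\{\eta:\eta,\eta+\zeta\in\cO\}$ is at most $|\zeta|\,\|\nabla v\|_{L^1(\cO)}$. By
\eqref{L}, all these terms are $O(|k|s^{-\varepsilon})$.
\end{proof}

\subsection{One Ball}

Define $s$ by \eqref{s} for all balls and all $\nu$. In terms of the frequency
$\lambda=\nu/\gamma$ before rescaling,
\begin{equation}\label{slambda}
s=\min(1,\,h|\lambda|+|\lambda|^{-1}),
\end{equation}
so $s$ does not depend on the ball. For fixed $\nu$ and $x'$ let $\|u\|_*$ be the
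supremum of $|\int u\varphi\,d\xi|$ over $\|\varphi\|_{C^1}\le1$. Then
\begin{equation}\label{dual}
\Bigl|\iint H(\xi,\eta)u_1(\xi)\overline{u_2(\eta)}\,d\xi\,d\eta\Bigr|
\le C\|H\|_{C^2}\|u_1\|_*\|u_2\|_* .
\end{equation}
For a kernel $K=K(\zeta)$ which satisfies \eqref{K} and does not depend on $x$,
define $Q$ by \eqref{Q} and put
\[
D(q_1,q_2)=Q(q_1W,q_2W)-Q(q_1W^0,q_2W^0).
\]

\begin{proposition}\label{prop-ball}
Let $\delta>0$. For all sufficiently small $\varepsilon>0$, uniformly in $x'$,
\begin{equation}\label{one}
\|u-u^0\|_*\le C\mu_Bs^{-\varepsilon},\qquad
\int\bigl(\|u\|_*+\|u^0\|_*\bigr)s^{-\varepsilon}\,d\nu\le C\gamma^{-\delta}.
\end{equation}
If $q_1$ and $q_2$ are both admissible for $B$, then
\begin{equation}\label{near}
|D(q_1,q_2)|\le Ch\gamma^{2d-2+\kappa-\delta}.
\end{equation}
\end{proposition}

\begin{proof}
The first inequality of \eqref{one} holds for every $\varepsilon>0$, by
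Propositions \ref{prop-stat} and \ref{prop-phase} and the identity
$|k|/|\nu|=\hbar$.

In the second, frequencies outside the main range contribute
$O(\gamma^{-\varepsilon})$, because $s\ge c\gamma/\langle\nu\rangle$. In the main
range, cover $\cO$ by balls of radius $c\gamma^n$. By \eqref{typeg}, on each of
them some directional derivative of $g$ of order $j\in[1,n]$ is at least
$c\gamma^n$ in modulus. So \eqref{vdc}, or an integration by parts if $j=1$, gives
$\|\alpha e^{-i\nu g}\|_*\le C\gamma^{-C}|\nu|^{-1-1/n}$. Combining this with
\eqref{u} and with the first inequality for $\varepsilon=\frac12$, we obtain
\[
\|u\|_*+\|u^0\|_*\le C|\nu|^{-1}\min\bigl(1,\gamma^{-C}\sigma^{1/(2n)}\bigr)
\le C|\nu|^{-1}\gamma^{-\delta/2}\sigma^{2\varepsilon}
\]
for small $\varepsilon$. The second inequality follows, since in the main range
$s\asymp\gamma\sigma$ and
\begin{equation}\label{sigma}
\int_{1\le|\nu|\le k_0/\hbar}\sigma^\varepsilon\,\frac{d\nu}{|\nu|}\le C_\varepsilon
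\qquad\text{for every }\varepsilon>0 .
\end{equation}

To prove \eqref{near}, rescale and apply Plancherel's theorem in $x_1$:
\[
D(q_1,q_2)=\frac{\gamma^{2d+\kappa}}{2\pi}\int\tilde K(\xi-\eta)
\Bigl(u_1(\xi)\overline{u_2(\eta)}-u_1^0(\xi)\overline{u_2^0(\eta)}\Bigr)
d\xi\,d\eta\,d\nu\,dx' ,
\]
where $u_j,u_j^0$ correspond to $q_j$, and
$\tilde K(\zeta)=\gamma^{d-\kappa}K(\gamma\zeta)$ again satisfies \eqref{K}. We
must show that the integral is $O(\hbar\gamma^{-\delta})$. Frequencies outside the
main range contribute $O(\hbar)$ by Proposition \ref{prop-stat}(ii). In the main
range let $r=s^\vartheta$ and $H=\bar\chi(|\zeta|/r)\tilde K$. Then
\[
\|\tilde K-H\|_{C^2}\le Cr^{-d-2},\qquad
\int(|H|+|\zeta||\nabla H|)\,d\zeta\le Cr^\kappa .
\]
By \eqref{dual} and \eqref{one}, for each $x'$ the kernel $\tilde K-H$ contributes
at most
\[
C\hbar\int\bigl(\|u_1^0\|_*+\|u_2\|_*\bigr)s^{-\varepsilon-(d+2)\vartheta}\,d\nu
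\le C\hbar\gamma^{-\delta},
\]
if $\vartheta$ and $\varepsilon=\kappa\vartheta/2$ are small. By \eqref{u} and
Proposition \ref{prop-phase}, the kernel $H$ contributes at most
$C\hbar\int s^{\kappa\vartheta-\varepsilon}|\nu|^{-1}d\nu$, the integral being over
the main range. This is $O(\hbar)$ by \eqref{sigma}.
\end{proof}

\subsection{Scalar Case}

\begin{proposition}\label{prop-sum}
For the kernel $K(x,\zeta)$ of \eqref{Q},
$Q(\beta W,\beta W)=Q(\beta W^0,\beta W^0)+O(M)$.
\end{proposition}

\begin{proof}
Write $K(x,\zeta)=\psi(x)^2\int e^{i\langle x,y\rangle}K_y(\zeta)\,dy$. The kernels
$K_y$ satisfy \eqref{K} with constants that decrease rapidly in $y$. Our estimates
involve only finitely many derivatives of the amplitudes, so the factor
$e^{i\langle x,y\rangle}$ can be absorbed into one of them. After inserting the
partition of unity, it suffices to prove $\sum|D(q_1,q_2)|\le CM$ for
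$K=K(\zeta)$. The sum is over pairs of balls $B_1,B_2$ whose $x$-projections meet,
and $q_j$ is admissible for $B_j$ and supported in it.

Write $\gamma_j,\mu_j$ for $\gamma_{B_j},\mu_{B_j}$. By symmetry we may assume
$\gamma_1\le\gamma_2$. Let $\ell$ be the distance between the $\xi$-components of
the centres. We claim that for $0<\delta<\frac12$
\begin{equation}\label{pair}
|D(q_1,q_2)|\le C\bigl(\gamma_1^{2d}\mu_1+h\gamma_1^{2d-2+\delta}\bigr)\,
\gamma_2^{d-2\delta}(\ell+\gamma_2)^{\kappa-d}.
\end{equation}
If $\ell\le10c_2\gamma_2$, then $B_1\subset20B_2$ and $\gamma_1\asymp\gamma_2$, and
\eqref{pair} follows from \eqref{near}.

Otherwise, use a frame in which \eqref{trans} holds for whichever of the two balls
are regular. In this frame the $\xi$-projections of the balls are at distance at
least $\ell-6c_2\gamma_2\ge2\ell/5$. So we may cut $K$ off to $|\zeta|\ge\ell/5$.
When $\xi$ is rescaled at $B_1$ and $\eta$ at $B_2$, the $C^2$ norm of
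$K(\xi-\eta)$ is then $O(\ell^{\kappa-d})$. The variable $x'$ runs over a set of
measure $O(\gamma_1^{d-1})$. By Plancherel's theorem in the unscaled variable $x_1$
and by \eqref{dual}, $|D(q_1,q_2)|$ is at most
\[
C\ell^{\kappa-d}\gamma_1^{d-1}(\gamma_1\gamma_2)^{d+1}\sup_{x'}
\int\bigl(\|u_1-u_1^0\|_*\|u_2\|_*+\|u_1^0\|_*\|u_2-u_2^0\|_*\bigr)\,d\lambda ,
\]
where $u_j,u_j^0$ are taken at $\nu=\gamma_j\lambda$. By \eqref{slambda} both balls
have the same $s$. Hence \eqref{one} bounds the integral by
$C(\mu_1\gamma_2^{-1-\delta}+\mu_2\gamma_1^{-1-\delta})$. Since
$\mu_2\le h\gamma_2^{-2}$,
\[
|D(q_1,q_2)|\le C\ell^{\kappa-d}
\bigl(\gamma_1^{2d}\mu_1\gamma_2^{d-\delta}+h\gamma_1^{2d-1-\delta}\gamma_2^{d-1}\bigr),
\]
and \eqref{pair} follows from $\gamma_1\le\gamma_2\le C$.

Now fix $B_1$, with centre $(x,\xi)$. The section of $B_2^*$ over $x$ has measure
$\asymp\gamma_2^d$. On it $|a(x,\eta)|\le C\gamma_2^2$ and
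$|\xi-\eta|\le C(\ell+\gamma_2)$. By bounded overlap,
\[
\sum_{B_2}\gamma_2^{d-2\delta}(\ell+\gamma_2)^{\kappa-d}
\le C\int_{|\eta|\le C}|\xi-\eta|^{\kappa-d}|a(x,\eta)|^{-\delta}\,d\eta .
\]
For small $\delta$ this is bounded, by \eqref{sub} and H\"older's inequality. The
remaining sum over $B_1$ is \eqref{count}.
\end{proof}

\begin{theorem}\label{thm-main}
Let $A$ be a scalar operator satisfying \eqref{ell} and \eqref{type}, and let
$0<\kappa<d$. Then $I=\IW+O(h^{-d-\kappa}M)$, with $M$ defined in \eqref{main}. The
remainder is always $O(h^{1/n-d-\kappa})$, and under condition \eqref{vol} it is
$O(h^{1-d-\kappa})$.
\end{theorem}

\begin{proof}
Let $w$ be the indicator function of $\{a<0\}$. By \eqref{dyad},
$\|\beta W^0-w\|_{L^1(U\times\bR^d)}\le CM$. So Propositions \ref{prop-taub} and
\ref{prop-sum}, together with \eqref{K}, give $h^{d+\kappa}I=Q(w,w)+O(M)$. By the
definition of $K$,
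\begin{equation}\label{freeze}
|Q(w,w)-h^{d+\kappa}\IW|\le
C\int_U\int\min(1,h|z|)\,|z|^{-\kappa}|e^0(x,z)|^2\,dz\,dx .
\end{equation}
Let $1\le R\le1/h$ and $|\zeta|\le1/R$. Then $w(x,\xi+\zeta)\ne w(x,\xi)$ only where
$|a|\le C/R$ and $|\xi|\le C$. Applying Plancherel's theorem to the difference and
averaging over $\zeta$, we get
\[
\int_U\int_{|z|\ge R}|e^0(x,z)|^2\,dz\,dx\le\frac{CM}{hR}.
\]
Hence the zone $R\le|z|\le2R$ contributes $O(MR^{-\kappa})$ to \eqref{freeze}. The
zones $|z|\le1$ and $|z|\ge1/h$ contribute $O(h)$ and $O(h^\kappa M)$. Summation
over dyadic $R$ completes the proof.
\end{proof}

\begin{corollary}
Assume in addition that at every point of $\bar U\times\bR^d$ where $a=0$ and
$\nabla a=0$, the Hessian of $a$ has two non-zero eigenvalues of the same sign.
Then \eqref{sharp} holds. In particular it holds if there are no such points, and
for Schr\"odinger operators with $d\ge2$.
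\end{corollary}

\begin{proof}
Near any zero of $a$ there are coordinates $X$ in which either $a=X_1$ or, by the
Morse lemma with parameters, $\pm a=X_1^2+X_2^2+F(X_3,\dots,X_{2d})$. Integrating
first in $X_1,X_2$ gives \eqref{vol}.
\end{proof}

\subsection{Constant Coefficients and a Counterexample}

From now on $\Omega=|z|^{-\kappa}$, $U=B(0,1)$, and $\psi_1=\psi_2$ is real and not
identically zero. For a bounded set $S\subset\bR^d$ let $I[S]$ be the value of
\eqref{I} for the projector $\one_S(hD)$. Here
\[
\int K(x,\zeta)\,dx=c_{d,\kappa}\int|\zeta-hy|^{\kappa-d}|\hat\psi_1(y)|^2\,dy,
\qquad c_{d,\kappa}>0,
\]
which has a positive lower bound on bounded sets, uniformly in $h$. By \eqref{Q},
for $S_0\subset S_1$ contained in a fixed ball,
\begin{equation}\label{mono}
I[S_1]-I[S_0]\ge ch^{-d-\kappa}\mes S_0\cdot\mes(S_1\setminus S_0).
\end{equation}

\begin{proposition}\label{prop-const}
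Let $a=a(\xi)$ take a negative value, and let $0<\vartheta\le1$. Then
$I=\IW+O(h^{\vartheta-d-\kappa})$ holds for both operators $a(hD)\pm h$ if and only
if $M=O(h^\vartheta)$.
\end{proposition}

\begin{proof}
Sufficiency is Theorem \ref{thm-main}. Conversely, the two operators have the same
$\IW$. So \eqref{mono} with $S_0=\{a<-h\}$ and $S_1=\{a<h\}$ gives
$\mes\{|a|<h\}=O(h^\vartheta)$, and hence $M=O(h^\vartheta)$.
\end{proof}

Thus $a=(|\xi|^2-4)^n(|\xi|^2-1)$ shows that the exponent $1/n$ in Theorem
\ref{thm-main} is optimal. One might hope to save \eqref{sharp} by excluding lower
order terms, or by using the complete symbol in \eqref{IW}. Neither helps.

\begin{theorem}\label{thm-counter}
For every $d\ge1$ there is a scalar $h$-differential operator satisfying
\eqref{ell} and \eqref{type}, with $n=4$ and with $a_1=0$ for $|x_1|<2$, such that
for every $\kappa\in(0,d)$ and all small $h$
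\[
I-\IW\ge ch^{2/3-d-\kappa},\qquad c>0 .
\]
\end{theorem}

\begin{proof}
Take a real $\phi\in C_0^\infty(\bR)$ with $\phi(x_1)=x_1^3/3$ for $|x_1|\le2$. Put
\[
p(\xi)=(|\xi|^2-4)^4(|\xi|^2-1),\qquad
p_h=\exp\bigl(-\tfrac{h^2}{12}\partial_{\xi_1}^3\bigr)p,\qquad
A=e^{i\phi/h}p_h(hD)e^{-i\phi/h}.
\]
The exponential series terminates, so $p_h$ is a real polynomial. The principal
symbol of $A$ is $a=p(\xi_1-\phi'(x_1),\xi')$, and \eqref{ell} and \eqref{type} hold
with $n=4$. For $|x_1|,|y_1|<2$,
\[
\phi(x_1)-\phi(y_1)=(x_1-y_1)\,\phi'\Bigl(\frac{x_1+y_1}2\Bigr)+\frac{(x_1-y_1)^3}{12}.
\]
Multiplying a kernel by $x_1-y_1$ applies $ih\partial_{\xi_1}$ to its Weyl symbol.
Therefore, for $|x_1|<2$, the conjugation shifts $\xi_1$ by $\phi'$ and applies
$\exp(\frac{h^2}{12}\partial_{\xi_1}^3)$. So the complete Weyl symbol of $A$ there
is exactly $a$.

The conjugation does not change $|e(x,y)|$, so $I=I[S_1]$ with $S_1=\{p_h<0\}$.
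Since $p_h=p+O(h^2)$ on bounded sets, $S_1$ contains $S_0=\{|\xi|^2<1-h\}$. The set
$\{\xi:a(x,\xi)<0\}$ is a translate of the unit ball, so $A$ and $|hD|^2-1+h$ have
the same Weyl expression. By Theorem \ref{thm-main} for the latter operator,
$I[S_0]=\IW+O(h^{1-d-\kappa})$.

Put $r=|\xi|^2-4$. Then $p=3r^4+r^5$ and $\partial_{\xi_1}^3p=576\,\xi_1^3r+O(r^2)$.
On the layer $\{\xi_1\ge1,\ h^{2/3}\le r\le2h^{2/3}\}$ we get
\[
p_h=r\,(3r^3-48h^2\xi_1^3)+O(h^{10/3})\le-24h^{8/3}+O(h^{10/3})<0 .
\]
This layer has measure $\asymp h^{2/3}$ and lies in $S_1\setminus S_0$. It remains
to apply \eqref{mono}.
\end{proof}

\begin{remark}
The excess in Theorem \ref{thm-counter} comes from pairs of momenta of which one is
close to a degenerate zero of $a$ and the other lies well inside $\{a<0\}$. The
rescalings of \cite{Ivr2} rely on a gain equal to the $\kappa$-th power of the
local momentum scale. That gain is present when the two momenta are close to each
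other, as in \eqref{near}, but not for these pairs.
\end{remark}

\end{document}
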